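# Beyond the union bound for shifted lonely runners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcántara, Criado and Santos determined the optimal constant in the shifted lonely runner problem for four moving runners. For n moving runners, the known lower bound has been the union bound 1/(2n). We improve it to 1/(2n) + n^{−3/2−o(1)} for all distinct speeds and all starting points. We gain a constant factor when the starting points have a bounded common denominator, and also for arbitrary starting points when the speeds are pairwise coprime. We also improve the best known construction.

## 1. Previous work and new results

Let V be a set of n distinct positive integers, and let $s=(s_v)_{v\in V}$ be real starting points. Write ‖x‖ for the distance from x to ℤ, and put

$$\gamma(V,s)=\max_t\min_{v\in V}\|vt+s_v\|,\qquad \Gamma(n)=\inf_{V,s}\gamma(V,s)=\frac1{n+1+E_n}.$$

The shifted Lonely Runner Conjecture asserted that Γ(n) = 1/(n+1). Alcántara, Criado and Santos [1] proved this for n = 4. Blanco, Criado and Santos [4] disproved it for 5 ≤ n ≤ 17. Extending [1] to more runners therefore means estimating Γ(n).

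Poliakova [9] proved $E_n\ge\lfloor n/287\rfloor$, and listed a variant of her construction with coefficient 1/224. In the other direction, the best general bound I know, and the one recorded in [9], is the union bound Γ(n) ≥ 1/(2n). Equivalently, $E_n\le n-1$. This bound is attained if speeds may repeat.

More is known when all runners start at the origin. Improvements of the union bound in that case include those of Perarnau and Serra [8] and Tao [10]. Bedert [2] obtained 1/(2n) + n^{−5/3−o(1)}. As reported in [3, §7], a recent preprint of Hu and Jing obtains (1+c)/(2n).

Our main result has no restriction on the speeds or the starting points.

**Theorem 1.** For every η > 0 and all sufficiently large n,
$$\Gamma(n)\ge \frac1{2n}+n^{-3/2-\eta}.$$

For primitive V, the associated zonotope has covering radius $1-2\min_s\gamma(V,s)$ (Henze and Malikiosis; see [4]). So, in the language of [1], every primitive sLR zonotope with n generators has covering radius at most $1-1/n-2n^{-3/2-\eta}$ for large n.

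**Theorem 2.**

(a) There are absolute constants c, C > 0 with the following property. If Q is a positive integer, $Qs_v\in\mathbb Z$ for all v, and $n\ge CQ^{66}$, then
$$\gamma(V,s)\ge\frac{1+cQ^{-39}}{2n}.$$

(b) Suppose that n ≥ 1000 and $\sum_{v\ne w}\gcd(v,w)/\max(v,w)\le 10^{-5}n$, the sum being over ordered pairs. Then $\gamma(V,s)\ge(1+10^{-5})/(2n)$ for every s. For large n, this applies to all pairwise coprime sets V.

The case Q = 1 of (a) is the theorem of Hu and Jing and is not claimed as new. I know their work only through [3], so I cannot compare the methods.

**Theorem 3.** $E_n\ge n/191-O(\log^2 n)$.

Theorem 3 is a refinement of Poliakova's construction. Together with Theorem 1, it improves both sides of the estimate $n/224-O(1)\le E_n\le n-1$ to
$$\frac n{191}-O(\log^2n)\le E_n\le n-n^{1/2-o(1)}.$$

These results are asymptotic. They do not determine Γ(5), and they leave open whether a constant-factor gain holds for all V and s.

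## 2. Setup

Fix V and s, with n large, and put δ = γ(V,s) and p = 2δ. The sets
$$D_v=\{t\in\mathbb T:\|vt+s_v\|\le\delta\},\qquad \mathbb T=\mathbb R/\mathbb Z,$$
have measure p and cover 𝕋. Thus
$$F=\sum_{v\in V}1_{D_v}\ge1,\qquad \varepsilon:=\int(F-1)=np-1\ge0.$$
Since δ = (1+ε)/(2n), we need lower bounds for ε. In proving Theorems 1 and 2 we may assume ε ≤ 1/10, so that
$$0.5/n\le\delta\le0.55/n.$$

For an ordered pair (v,w), the letters a, b always denote the coprime positive integers with w/v = b/a. The *height* of the pair is H(v,w) = max(a,b). It satisfies H(u,w) ≤ H(u,v)H(v,w).

We write $\nu_\ell$ for the ℓ-adic valuation and $e(x)=e^{2\pi ix}$. The indicator of [−δ,δ] ⊂ 𝕋 is denoted by f, so $|\hat f(k)|\le1/|k|$ for k ≠ 0.

**Lemma 4.** If a + b ≥ 1.3n, then $|D_v\cap D_w|\ge p^2/12$.

*Proof.* On ℝ, let $\kappa=(ab)^{-1}1_{[-a\delta,a\delta]}*1_{[-b\delta,b\delta]}$, and put $\sigma=bs_v-as_w$. Parseval's identity and Poisson summation give
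$$|D_v\cap D_w|=\sum_{k\in\mathbb Z}\hat f(ka)\hat f(kb)e(k\sigma)=\sum_{j\in\mathbb Z}\kappa(\sigma+j).$$
The function κ is even, has integral p², and is concave on its support [−L,L], where L = δ(a+b) ≥ 0.65. Hence κ(0) ≥ p²/(2L), and κ ≥ (3/13)κ(0) on [−L/1.3, L/1.3].

This interval has length at least 1, so it contains at least L/1.3 points of σ + ℤ. The sum is therefore at least 3p²/33.8 > p²/12. ∎

## 3. Proof of Theorem 1

Fix an integer q ≥ 1 and put $Z=n^{2q+2}$. In this section n is large in terms of q, and implied constants may depend on q. We prove
$$\varepsilon\gg n^{-1/2-1/(2q)}.\tag{1}$$
Taking q > 1/(2η) then gives the theorem.

Double and triple intersections were used for the unshifted problem in [8, 10]. The use of a prime avoiding the speeds also comes from work on that problem; see [5].

### Case I: every v ∈ V has H(v,w) > Z for more than n/10 speeds w

Let 𝓕 be the set of ordered pairs of height greater than Z, and put
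$$W=\sum_{(v,w)\in\mathcal F}1_{D_v}1_{D_w}\le F(F-1).$$
Lemma 4 gives ∫W ≥ 1/120. By Cauchy–Schwarz,
$$1\ll\Big(\int W\Big)^2\le\int\frac WF\cdot\int WF\le\varepsilon\int WF.\tag{2}$$
It remains to bound ∫WF.

For (v,w) ∈ 𝓕 and u ∈ V, a *relation* is a vector (k,l,m) ∈ ℤ³ with kv + lw + mu = 0. Let μ(v,w,u) be the least sup-norm of a nonzero relation.

The Fejér kernel $K_n(x)=\sum_{|k|<n}(1-|k|/n)e(kx)$ is nonnegative, and is at least n/4 for ‖x‖ ≤ 0.55/n. So $f\le4K_n/n$. Consequently $|D_v\cap D_w\cap D_u|$ is at most 64n⁻³ times the number of relations of norm less than n.

All these relations are proportional. Otherwise the cross product of two of them would be a nonzero multiple of (v,w,u), giving H(v,w) ≤ 2n² < Z. Their number is therefore at most 1 + 2n/μ, and it is 1 if μ ≥ n. Thus
$$\int WF\ll1+\frac1{n^2}\sum_{u\in V}\ \sum_{\substack{(v,w)\in\mathcal F\\ \mu(v,w,u)<n}}\frac1{\mu(v,w,u)}.\tag{3}$$

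**Claim.** For fixed u and 1 ≤ M ≤ n, the number of (v,w) ∈ 𝓕 with μ(v,w,u) ≤ M is $O(M^2n^{1+1/q})$.

*Proof.* A nonzero relation of norm at most M with k = 0 or l = 0 forces H(w,u) ≤ M or H(v,u) ≤ M. This accounts for at most 2M²n pairs.

For the others, form a graph on V. Join v and w if (v,w) ∈ 𝓕 and there is a relation of norm at most M with kl ≠ 0. Consider a closed walk $v=x_0,x_1,\dots,x_{2q}=v$, with such relations
$$k_ix_{i-1}+l_ix_i+m_iu=0.$$
Eliminating the intermediate vertices gives
$$\Big(\prod l_i-\prod k_i\Big)v=ru,\qquad r\in\mathbb Z,\quad |r|\le2qM^{2q}.$$
If the two products differ, then $H(v,u)\le2qn^{2q}$. The first relation then gives $H(v,x_1)\le4qn^{2q+1}<Z$, a contradiction. Hence $\prod k_i=\prod l_i$.

The walk is determined by v and its relations. There are n choices for v and $O(M^{4q})$ choices for the $l_i$ and $m_i$. By the divisor bound, there are then O(n) choices for the $k_i$.

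So the 2q-th power of the adjacency matrix has trace $O(M^{4q}n^2)$. The average degree is at most the largest eigenvalue, which is $O(M^2n^{1/q})$. ∎

Splitting μ into dyadic ranges, the inner sum in (3) is
$$\ll\sum_{M=1,2,4,\dots}\frac{\min(n^2,\,M^2n^{1+1/q})}{M}\ll n^{3/2+1/(2q)}.$$
Hence $\int WF\ll n^{1/2+1/(2q)}$, and (2) gives (1).

### Case II: for some v₀ ∈ V, the set S = {v ∈ V : H(v,v₀) ≤ Z} has at least 0.9n elements

Pairs in S have height at most Z². Put $F_S=\sum_{v\in S}1_{D_v}$, and now let $W=F_S(F_S-1)$.

**Step 1: many pairs in S overlap.** For a prime ℓ ∈ [1.3n, 1.5n], let
$$S_\ell=\{v\in S:\nu_\ell(v)=\nu_\ell(v_0)\}.$$
Each v ∈ S lies outside $S_\ell$ for only O(1) of these primes.

The group $(\mathbb Z/\ell)^\times/\{\pm1\}$ has fewer than 0.75n elements. Mapping v to the class of v/v₀, we find at least $|S_\ell|-0.75n$ pairs of distinct speeds in $S_\ell$ with w/v ≡ ±1 (mod ℓ). For such a pair, ℓ divides a − b or a + b. Since a ≠ b, it follows that a + b ≥ 1.3n.

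Each pair arises from O(1) primes, because 0 < |a² − b²| ≤ Z⁴. Summing over ℓ and using the prime number theorem, we obtain ≫ n²/log n pairs to which Lemma 4 applies. Therefore
$$\int W\gg1/\log n.\tag{4}$$

**Step 2: choosing a prime.** If H(u,v₀) ≤ Z⁷, then u/v₀ has nonzero valuation at only O(1) primes greater than n. So there is a prime
$$P\in[n\log^4n,\ 2n\log^4n]$$
such that $\nu_P(u)=\nu_P(v_0)$ for all u ∈ V with H(u,v₀) ≤ Z⁷. Put
$$d=P^{\nu_P(v_0)+1},\qquad T=\{u\in V:d\mid u\},\qquad \Omega=\mathbb T\setminus\bigcup_{u\in T}D_u.$$
Every u ∈ T has H(u,v₀) > Z⁷, so |T| ≤ n/10. The set Ω has period 1/d.

Take distinct v, w ∈ S and u ∈ T, and put g = gcd(v,w). Then $1_{D_v\cap D_w}(t)=\phi(gt)$, where φ is the indicator of a union of at most 2Z² arcs. In particular, $|\hat\phi(k)|\le Z^2/|k|$ for k ≠ 0.

Write u/g = b′/a′ in lowest terms. Since H(g,v₀) ≤ Z³, we have a′b′ ≥ Z⁴. By Parseval's identity,
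$$\Big||D_v\cap D_w\cap D_u|-p\,|D_v\cap D_w|\Big|\le\sum_{k\ne0}|\hat\phi(kb')\hat f(ka')|\ll Z^{-2}.$$
Now sum over v, w and u. Using |T|p ≤ 0.11 and (4), we get
$$\int_\Omega W\ge(1-|T|p)\int W-O(n^3Z^{-2})\gg\frac1{\log n}.\tag{5}$$

**Step 3: averaging.** Define $\mathcal Mh(t)=d^{-1}\sum_{j=0}^{d-1}h(t+j/d)$, and let $G=\max(F_S-1,0)$. Then 0 ≤ G ≤ F − 1 and W ≤ 2G².

All speeds in S are divisible by d/P. So G has period P/d, which gives 𝓜G ≥ G/P. Since $1_\Omega\,\mathcal MG$ has period 1/d,
$$\int_\Omega(\mathcal MG)^2=\int_\Omega G\,\mathcal MG\ge\frac1P\int_\Omega G^2\ge\frac1{2P}\int_\Omega W.\tag{6}$$

Let $R=\sum_{u\in V\setminus T}(\mathcal M1_{D_u}-p)$, a function of mean zero. For u ∈ T, the function $\mathcal M1_{D_u}$ vanishes on Ω. Hence on Ω we have
$$0\le\mathcal MG\le\mathcal M(F-1)\le\varepsilon+R.$$
Combining this with (5) and (6) gives
$$\frac1{\log n}\ll P\Big(\varepsilon^2+\int R^2\Big).\tag{7}$$

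The Fourier coefficient of $\mathcal M1_{D_u}-p$ at m vanishes unless m is a nonzero multiple of lcm(u,d). Its modulus is at most u/|m|. For v, w ∉ T we have lcm(v,w,d) ≥ P·lcm(v,w). So the inner product of the summands of R indexed by v and w is
$$\ll\frac{vw}{P^2\operatorname{lcm}(v,w)^2}=\frac1{P^2ab}.$$

For fixed v, the n fractions b/a are distinct. Those of height at most n contribute at most (1 + log n)² to ∑1/(ab), and the others contribute at most 1. Hence
$$P\int R^2\ll \frac{n\log^2n}{P}\le\frac1{\log^2n}.$$
Now (7) gives ε² ≫ 1/(n log⁵n), which implies (1). This proves Theorem 1. ∎

## 4. A handover inequality

If ε is small, then when one runner leaves [−δ,δ], another must usually enter at almost the same moment. We now quantify this.

Fix 0 < λ ≤ 1/2. Call an ordered pair (v,w) of distinct speeds *aligned* if there is a z with
$$z\in bs_v-as_w+\mathbb Z,\qquad |z-\delta(a+b)|\le\lambda\delta b.\tag{8}$$

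**Proposition 5.** For every A ⊂ V,
$$|A|\le\frac{4\varepsilon n}{\lambda}+\delta\sum_{v\in A}\sum_{w\ne v}\min\Big(\frac{2\lambda w}{v},4\Big)+\sum_{\substack{v\in A,\ w\in V\\(v,w)\text{ aligned}}}\min\Big(\frac1a,\frac2{\lambda b}\Big).\tag{9}$$
Each term in the last sum is at most 2/(λH(v,w)).

*Proof.* Fix v, and choose k uniformly at random modulo v. At time $t=(k+x-s_v)/v$, runner v is at position x.

This time belongs to $D_w$ exactly when x lies in an interval
$$I_z=\Big[\frac{z-a\delta}b,\frac{z+a\delta}b\Big],\qquad z=bs_v-as_w+ai-bk,\quad i\in\mathbb Z.$$
Say that these intervals *occur*. Since a divides v and gcd(a,b) = 1, for each $z\in bs_v-as_w+\mathbb Z$ the interval $I_z$ occurs with probability 1/a.

Put J⁻ = [(1−λ)δ, δ] and J⁺ = (δ, (1+λ)δ]. Call k *spoiled* if an occurring interval of some w ≠ v contains J⁻. The probability $\pi_v$ of this event satisfies
$$\lambda\delta\,\pi_v\le|D_v\cap\{F\ge2\}|.$$
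Since $\int_{\{F\ge2\}}F\le2\varepsilon$, we obtain $\sum_v\pi_v\le4\varepsilon n/\lambda$.

Suppose k is not spoiled. Then J⁺ is covered by occurring intervals of other runners, none of which contains J⁻. If such an interval meets J⁺, its left endpoint lies within λδ of δ. This is condition (8).

For each w, at most 1 + 2λδb values of z satisfy (8). Each corresponding interval occurs with probability 1/a, and covers a fraction at most min(1, 2a/(λb)) of J⁺. Taking expectations,
$$1-\pi_v\le\sum_{w:\,(v,w)\text{ aligned}}(1+2\lambda\delta b)\min\Big(\frac1a,\frac2{\lambda b}\Big).$$
Expand the first factor and sum over v ∈ A. ∎

**Proof of Theorem 2(b).** Take λ = 1/100, and let A consist of the m = ⌊n/100⌋ ≥ 0.009n largest speeds.

For each v ∈ A, slower runners contribute at most 2λδn ≤ 0.011 to the middle term of (9). Faster runners contribute at most 4δm ≤ 0.022. Hence
$$0.96m\le400\varepsilon n+200\sum_{v\ne w}\frac1{H(v,w)}\le400\varepsilon n+0.002n,$$
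and ε ≥ 10⁻⁵.

If V is pairwise coprime, its i-th smallest element is ≫ i log i. So $\sum_{v\ne w}1/H(v,w)\ll n/\log n$, and the hypothesis holds for large n. ∎

## 5. Counting ratios in a thin strip

For rational starting points, alignment confines a + b to a few short intervals. The next lemma shows that this is rare. Its proof adapts the quality maximisation of Koukoulopoulos and Maynard [7] and the concentration argument of Green and Walker [6]. The additional point is the saving in λ.

**Lemma 6.** Let A, B be finite sets of positive integers. Let X, Y ≥ 1, U = max(X,Y), λ > 0 and L ∈ ℝ. The number of (v,w) ∈ A × B with
$$a\le X,\qquad b\le Y,\qquad |a+b-L|\le\lambda U$$
is
$$\ll\big(XY(\lambda+U^{-1/5})\big)^{1/4}(|A||B|)^{3/4},$$
with an absolute implied constant.

*Proof.* By symmetry, assume U = X. Regard the counted pairs as the edges of a bipartite graph, and assume there is at least one. For nonempty A′ ⊂ A and B′ ⊂ B, let N(A′,B′) be the number of edges between them.

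Call a prime ℓ *frozen* for (A′,B′) if $\nu_\ell$ has a constant value $i_\ell$ on A′ and a constant value $j_\ell$ on B′. Put
$$h=\prod_{\ell\text{ frozen}}\ell^{|i_\ell-j_\ell|},\qquad \Phi(A',B')=\frac{N(A',B')\,h^{1/5}}{(|A'||B'|)^{3/4}}.$$
Let ℓ₀ be a large absolute constant. Among the pairs for which all primes ℓ ≤ ℓ₀ are frozen, choose (A′,B′) maximising Φ. Write Φ\* for this maximum and N′ = N(A′,B′).

We will use the following consequence of Cauchy–Schwarz. If x and y are nonnegative sequences with sums at most 1, then
$$\sum_i(x_iy_i)^{3/4}\le\max_i(x_iy_i)^{1/4}\le1.\tag{10}$$

**Step 1: reduction to Φ\*.** Partition A and B by their vectors **i**, **j** of valuations at the primes ℓ ≤ ℓ₀. Then
$$N(A_{\mathbf i},B_{\mathbf j})\le\Phi^*\,(|A_{\mathbf i}||B_{\mathbf j}|)^{3/4}\prod_{\ell\le\ell_0}\ell^{-|i_\ell-j_\ell|/5}.$$
Sum first with **i** − **j** fixed, using (10), and then over **i** − **j**. This gives
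$$N(A,B)\ll\Phi^*(|A||B|)^{3/4}.\tag{11}$$

**Step 2: concentration of valuations.** Let ℓ be a prime that is not frozen for (A′,B′), and put $\tau=\ell^{-1/5}$. As ℓ > ℓ₀, the number τ is small.

Let $x_i$ and $y_j$ be the proportions of A′ and B′ with valuations i and j. Let $\mu_{ij}$ be the proportion of the N′ edges joining these two classes. Restricting to these classes freezes ℓ, so maximality gives
$$\mu_{ij}\le\tau^{|i-j|}(x_iy_j)^{3/4}.$$
Maximality also shows that any subsets of A′ and B′ of proportions x and y span at most a proportion $(xy)^{3/4}$ of the edges.

By (10), $\sum_{i\ne j}\mu_{ij}\le3\tau$. Applying (10) to the diagonal, we find $k=k_\ell$ with $x_ky_k\ge(1-3\tau)^4$. So
$$\theta:=\max(1-x_k,1-y_k)\le12\tau.$$
Split the edges according to whether two, one or none of their ends have valuation k. This gives
$$1\le(1-\theta)^{3/4}+6\tau\theta^{3/4}+\theta^{3/2}\le1-\theta/2+6\tau\theta^{3/4}.$$
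Hence θ ≤ (12τ)⁴. The proportion of edges with neither end of valuation k is therefore at most $\theta^{3/2}\le12^6\ell^{-6/5}$.

For large ℓ₀, these bounds sum to at most 1/2. So at least N′/2 edges are *regular*, meaning that for every unfrozen ℓ at least one end has valuation $k_\ell$.

For a vertex x on either side, write
$$\prod_{\ell\text{ unfrozen}}\ell^{\nu_\ell(x)-k_\ell}=\frac{\alpha_x}{\beta_x}$$
in lowest terms. On each side, $(\alpha_x,\beta_x)$ determines x. The frozen primes contribute a fixed reduced fraction h₂/h₁ to w/v, with h₁h₂ = h. For a regular edge there is no cancellation, so
$$a=h_1\alpha_v\beta_w,\qquad b=h_2\alpha_w\beta_v.$$
In particular, h₁ ≤ X.

**Step 3: counting.** In the graph of regular edges, repeatedly delete vertices of A′ of degree less than N′/(4|A′|) and vertices of B′ of degree less than N′/(4|B′|). Fewer than N′/2 edges are deleted, so a nonempty graph remains. In it, choose v\* ∈ A′ with $\alpha=\alpha_{v^*}$ largest and w\* ∈ B′ with $\alpha'=\alpha_{w^*}$ largest.

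A neighbour w of v\* has $\alpha_w\le\alpha'$. Fixing $\alpha_w$ fixes b, and so confines a to an interval of length 2λX. Thus
$$\deg v^*\le\alpha'\Big(\frac{2\lambda X}{h_1\alpha}+1\Big).$$
A neighbour v of w\* has $\beta_v\le Y/(h_2\alpha')$ and $\alpha_v\le\alpha$. Fixing $\beta_v$ again fixes b. Thus
$$\deg w^*\le\frac{Y}{h_2\alpha'}\min\Big(\alpha,\frac{2\lambda X}{h_1}+1\Big).$$
Multiplying these bounds,
$$\frac{N'^2}{16|A'||B'|}\le\frac Y{h_2}\Big(\frac{4\lambda X}{h_1}+1\Big).$$
Since also N′ ≤ |A′||B′|, we obtain
$$(\Phi^*)^4\le16h^{4/5}\frac Y{h_2}\Big(\frac{4\lambda X}{h_1}+1\Big)\le64\lambda XY+16X^{4/5}Y.$$
Together with (11), this proves the lemma. ∎

## 6. Proof of Theorem 2(a)

Put $\lambda=c_0Q^{-13}$, where c₀ is a small absolute constant, and put Λ = log(1/λ). Assume $n\ge2Q\lambda^{-5}$. All implied constants below are absolute and independent of c₀.

Order the speeds as $v_1>\dots>v_n$. Call $v_i$ *fast* if i < λ²n, and *ordinary* otherwise. Among the ordinary indices, let m maximise $iv_i$. We apply (9) to $A=\{v_1,\dots,v_m\}$.

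For v ∈ A and ordinary $w=v_i$, the choice of m gives
$$w/v\le m/i.\tag{12}$$
Consequently, for each v ∈ A,
$$\sum_{w\text{ ordinary}}\max(1,w/v)\ll n\Lambda.\tag{13}$$

Let (v,w) be aligned, with height H. The number z in (8) is a positive multiple of 1/Q, and z ≤ 3δH ≤ 2H/n. Hence
$$H\ge\frac n{2Q},\qquad\Big|a+b-\frac j{Q\delta}\Big|\le\lambda b\quad\text{for some integer }1\le j\le\frac{2QH}n.\tag{14}$$

Three parts of (9) can now be bounded directly.

- By (13), the middle term is O(λΛm).
- By (14), aligned pairs with w fast contribute at most m·λ²n·4Q/(λn) = 4Qλm.
- Aligned pairs with w ordinary and $H>\lambda^{-1/8}n$ contribute $O(\lambda^{1/8}\Lambda m)$. This follows from (13) and the identity 1/a = max(1,w/v)/H.

Divide the remaining aligned pairs into classes X/2 < a ≤ X, Y/2 < b ≤ Y, where X and Y are powers of two. In a nonempty class, U = max(X,Y) ≥ n/(2Q), so $U^{-1/5}\le\lambda$.

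By (12), the speeds w in a class lie in a set B with
$$|B|\le\min(n,\,2mX/Y),$$
and the class is empty unless $Y\le2\lambda^{-2}X$.

There are at most $2Q\lambda^{-1/8}$ values of j in (14), and each pair contributes at most 2/X. By Lemma 6, the class contributes $O(Q\lambda^{1/8}\Theta)$, where
$$\Theta=X^{-3/4}Y^{1/4}(m|B|)^{3/4}.$$
We estimate Θ in three ranges.

- If $X<Y\le2\lambda^{-2}X$, use |B| ≤ 2mX/Y. This gives $\Theta\ll m^{3/2}Y^{-1/2}\le m(n/U)^{1/2}$.
- If λ²X < Y ≤ X, use $|B|\le n^{2/3}(2mX/Y)^{1/3}$. This gives $\Theta\ll m(n/U)^{1/2}$.
- If Y ≤ λ²X, use $|B|\le n\le n^{2/3}(m/\lambda^2)^{1/3}$. This gives $\Theta\le m(n/U)^{1/2}\big(Y/(\lambda^2X)\big)^{1/4}$.

For fixed U, the first two ranges contain O(Λ) classes, and the third gives a geometric series. Summing over powers of two U ≥ n/(2Q), we get $\sum\Theta\ll Q^{1/2}\Lambda m$.

Thus (9) becomes
$$m\le\frac{4\varepsilon n}\lambda+O\big(Q^{3/2}\lambda^{1/8}\Lambda\big)\,m.$$
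If c₀ is small enough, the last term is at most m/2 for every Q ≥ 1. Therefore
$$\varepsilon\ge\frac{\lambda m}{8n}\ge\frac{\lambda^3}8=\frac{c_0^3}{8}\,Q^{-39}.$$
The assumption on n reads $n\ge2c_0^{-5}Q^{66}$, so the theorem follows. ∎

## 7. Proof of Theorem 3

We lengthen Poliakova's replacement rule [9], which is the case m = 2 below, and apply it at more scales. The notation in this section is independent of the preceding ones.

Start with speeds 1, …, N, all at the origin, and put δ = 1/(N+1). By Dirichlet's theorem, for each t there are coprime integers k, q with
$$1\le q\le N,\qquad qt=k+\delta z,\qquad |z|\le1.$$

Let 𝓑 be the set of odd positive integers with even 3-adic valuation. For each b ∈ 𝓑 with 96b ≤ N, let m ≥ 2 be the largest integer with $6\cdot4^mb\le N$. Remove the 4m + 1 speeds
$$2^jb\quad(2\le j\le2m+1),\qquad 3\cdot2^jb\quad(1\le j\le2m+1).$$
Insert the following 3m + 2 runners.

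| Speeds | Starting point |
|---|---|
| $3\cdot2^jb$ for 1 ≤ j ≤ 2m | (1+δ)/2 |
| $2^jb$ for j = 3, 5, …, 2m+1 | −δ |
| 3b/2 and 9b/2 | 1/4 |

The definition of 𝓑 ensures that different replacements involve different speeds. So all resulting speeds are distinct.

We check that some runner is within δ of the origin at time t. This is clear if q was not removed. Otherwise q is even, so k is odd, and there are three cases.

1. Let $q=3\cdot2^jb$ with j ≥ 2. The runner of speed q/2 is at δ(z+1)/2 modulo 1.
2. Let q = 6b. The runners of speeds q/4 and 3q/4 are at (k+1)/4 + δz/4 and (3k+1)/4 + 3δz/4. One of k + 1 and 3k + 1 is divisible by 4.
3. Let $q=2^jb$. If z ≤ 0, use the runner of speed 3q/2, which is at δ(3z+1)/2 modulo 1. If z ≥ 0, use the inserted runner of speed rq with r ∈ {1,2}, which is at δ(rz−1) modulo 1.

In each case the distance to the origin is at most δ. Doubling all speeds makes them integers without changing γ.

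Each replacement saves m − 1 runners. The set 𝓑 has 3x/8 + O(log(x+2)) elements up to x. So the total saving is
$$\sum_{i\ge2}\#\{b\in\mathcal B:6\cdot4^ib\le N\}=\frac N{192}+O(\log^2N).$$
Given n, we can therefore choose N = 192n/191 − O(log²n) so that at most n runners remain. Adding runners does not increase γ. Hence Γ(n) ≤ 1/(N+1), and
$$E_n\ge N-n=\frac n{191}-O(\log^2n).\qquad∎$$
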